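# A short proof of the effective open image theorem for products of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayle and Wang proved, under GRH, an explicit open image theorem for products of principally polarized abelian varieties. We give a short, complete proof with a smaller bound. A base change replaces their "isogeny theorem up to sign" by the classical Faltings–Serre argument. One statement about kernels then gives surjectivity at all large primes and independence of these primes, without a classification of subgroups or a lifting theorem.

## 1. The theorem

Let $K$ be a number field of degree $k$ and absolute discriminant $d_K$, and let $\Gamma=\operatorname{Gal}(\overline K/K)$. Let $A=A_1\times\dots\times A_n$ with $n\ge2$, where the $A_i$ are principally polarized abelian varieties over $K$ of dimension $g$. Let $N_i$ be the norm of the conductor of $A_i$.

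The Tate module of $A_i$ gives a representation $\rho_{i,\ell}\colon\Gamma\to \mathrm{GSp}_{2g}(\mathbb Z_\ell)$ whose multiplier is the cyclotomic character. So the image $G$ of $(\rho_{i,\ell})_{i,\ell}$ lies in $\Delta(\widehat{\mathbb Z})$, where
$$\Delta=\{(\gamma_1,\dots,\gamma_n)\in \mathrm{GSp}_{2g}^n:\ \operatorname{mult}\gamma_1=\dots=\operatorname{mult}\gamma_n\}.$$
Let $G_\ell$ be the image of $G$ in $\Delta(\mathbb Z_\ell)$. Let $c(A)$ be the least positive integer such that $G_\ell=\Delta(\mathbb Z_\ell)$ for all primes $\ell>c(A)$, or $\infty$ if there is none. Define $c(A_i)$ in the same way by the surjectivity of $\rho_{i,\ell}$.

Let $q$ be the least prime not dividing $2g$, and put
$$D=(2q)^{8g^2},\qquad R_{ij}=\operatorname{rad}(2qN_iN_j),$$
$$B_{ij}=8gD\bigl(\log d_K+k\log(DR_{ij}^2)\bigr),\qquad C=\max_{i\ne j}\{B_{ij},\,c(A_i)\}.$$
GRH means the Riemann hypothesis for Dedekind zeta functions.

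**Theorem.** *Assume GRH, and assume that the adelic image of each $A_i$ is open in $\mathrm{GSp}_{2g}(\widehat{\mathbb Z})$, so that $C<\infty$. The following are equivalent.*

1. *The $A_i$ are pairwise non-isogenous over $\overline K$.*
2. *$G$ is open in $\Delta(\widehat{\mathbb Z})$.*
3. *$c(A)\le C$.*

*When they hold, $G$ contains $\prod_{\ell>C}\mathrm{Sp}_{2g}(\mathbb Z_\ell)^n$.*

### Previous results

The qualitative theorem is due to Serre [15] and Ribet [13] for elliptic curves, and to Hindry and Ratazzi [7] in general. For elliptic curves, Masser–Wüstholz [10] and Lombardo [9] gave bounds in terms of heights.

The best previous result in the above form is [12, Theorem 1.1] of Mayle and Wang. It is the same equivalence, with $B_{ij}$ replaced by
$$B^{\mathrm{MW}}_{ij}=8gE(\tilde aY+\tilde b)+4g\tilde c,$$
where
$$E=(q^{8g^2}-1)^2,\qquad Y=\log d_K+k\log\bigl(2E\operatorname{rad}(2qN_iN_jd_K)\bigr).$$
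Here $(\tilde a,\tilde b,\tilde c)$ is $(4,2.5,5)$ or one of the refinements tabulated by Bach and Sorenson [1]. I know of no proof other than the one in [12]. Later work treats single elliptic curves [3, 14] or almost all pairs of elliptic curves [19].

Our theorem implies theirs. Since $q\ge3$, we have $D/E\le 6^8/(3^8-1)^2<1/25$, and hence
$$B_{ij}<8gE\cdot\tfrac2{25}Y.$$
For the constants $(4,2.5,5)$ this is less than $B_{ij}^{\mathrm{MW}}/50$. Since $Y>20$, it is less than $B^{\mathrm{MW}}_{ij}$ whenever $\tilde a\ge\frac12$, $\tilde b\ge-5$ and $\tilde c\ge0$, which covers the tabulated refinements.

### What is new

The main contribution is the proof, which makes two simplifications.

**The sign is removed by base change.** In [12, §4] one constructs a small prime of $K$ with $a_{\mathfrak p}(A_i)\ne\pm a_{\mathfrak p}(A_j)$. This takes a two-stage version of the Faltings–Serre argument, which needs the openness of the $q$-adic image of the product in advance. But a prime of an extension of $K$ serves just as well. Over $K(A_i[q],A_j[q])$ the two traces never sum to zero, so the classical argument suffices. The congruence $4g\not\equiv0\pmod q$ behind this also appears in [12, Lemma 4.3].

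**One proposition handles all large primes.** Proposition 3 compares the kernels of any two of the $\rho_{i,\ell}$, at equal or different primes. With Ribet's commutator trick [13, Lemma 3.3], it replaces the following parts of [12]:

- the computation of the automorphism groups of $\mathrm{GSp}_{2g}(\mathbb F_\ell)$ and $\mathrm{GSp}_{2g}(\mathbb F_\ell)/\{\pm1\}$;
- the classification of subgroups with surjective projections;
- the lifting theorem from $\mathbb F_\ell$ to $\mathbb Z_\ell$;
- the general criterion for adelic openness.

The theorem of Fité on quadratic twists, used in [12], is also not needed. For the finitely many small primes we use Serre's Lie algebra argument [15, §6], and give it in full. The proof occupies §§3–5 and relies only on the general facts in §2.

## 2. Standard facts

Let $F$ be a number field of degree $f$, and let $\Gamma_F$ be its absolute Galois group.

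**(A) Frobenius traces** (Weil; Serre–Tate [18]). Let $X/F$ be an abelian variety of dimension $g$ with good reduction at $\mathfrak p\nmid\ell$. Then $T_\ell X$ is unramified at $\mathfrak p$. The trace of Frobenius is an integer $a_{\mathfrak p}(X)$ independent of $\ell$, and $|a_{\mathfrak p}(X)|\le2g\sqrt{N\mathfrak p}$.

**(B) Faltings's theorem** [5]. Fix a prime $p$. Two abelian varieties over $F$ are isogenous over $F$ if and only if every element of $\Gamma_F$ has the same trace on their $p$-adic Tate modules.

**(C) Discriminants** [16, §1]. If $L/F$ is Galois of degree at most $m$, and is unramified at all primes not dividing the positive integer $R$, then
$$\log d_L\le m\bigl(\log d_F+f\log(mR)\bigr).$$

**(D) Chebotarev under GRH** (Grenié–Molteni [6]). Let $L/F$ be Galois of degree at most $m$, and let $s\ge1$ be an integer. Each conjugacy class of $\operatorname{Gal}(L/F)$ is the Frobenius class of at least $s+1$ unramified primes $\mathfrak p$ of $F$ with
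$$\sqrt{N\mathfrak p}\le1.075\log d_L+\sqrt{2ms\log(ms)}+2m+15.$$

**(E) Symplectic groups.** Put $S_p=\mathrm{Sp}_{2g}(\mathbb Z_p)$ and $P_p=\mathrm{GSp}_{2g}(\mathbb F_p)/\mathbb F_p^\times$. The map $\mathrm{GSp}_{2g}(\mathbb Z_p)\to P_p$ is onto. Its kernel is prosolvable, since it has a normal pro-$p$ subgroup with cyclic quotient. The order $|P_p|=p^{g^2}\prod_{r=1}^g(p^{2r}-1)$ is strictly increasing in $p$.

For $\ell\ge5$:

- **(E1)** $S_\ell$ is perfect.
- **(E2)** Every nontrivial normal subgroup of $P_\ell$ is nonsolvable and has index at most $2$.
- **(E3)** Every automorphism of $P_\ell$ is inner.

For (E1), recall that $S_\ell$ is generated by the matrices $u(Z)=\left(\begin{smallmatrix}I&Z\\0&I\end{smallmatrix}\right)$ with $Z$ symmetric, and their transposes. The commutator of $\operatorname{diag}(2I,\frac12I)$ and $u(Z/3)$ is $u(Z)$.

Statements (E2) and (E3) come from the classical theorem that $T=\mathrm{PSp}_{2g}(\mathbb F_\ell)$ is nonabelian simple, of index $2$ in $P_\ell=\operatorname{Aut}(T)$ (see [4]). Indeed, a normal subgroup not containing $T$ centralizes $T$, so it is trivial. An automorphism $\theta$ of $P_\ell$ can be changed by an inner one to fix $T$ pointwise. Then $x$ and $\theta(x)$ act identically on $T$, so they are equal.

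**(F) Lie algebras.** In characteristic zero, $\mathfrak{sp}_{2g}$ is simple, and each of its automorphisms is conjugation by a matrix over the algebraic closure [8, Ch. IX]. We also use the basic correspondence between compact $p$-adic linear groups and their Lie algebras [2, Ch. III].

## 3. Congruences between traces

The first lemma is the usual Faltings–Serre argument [5], [17, note 632.6], with explicit constants.

**Lemma 1.** *Assume GRH. Let $X,X'$ be abelian varieties of dimension $g$ over $F$ that are not isogenous over $F$. Suppose that both have good reduction at all primes not dividing the even positive integer $R$. Put $m=2^{8g^2}$. For every prime $\ell$ there is a prime $\mathfrak p\nmid\ell R$ of $F$ with*
$$a_{\mathfrak p}(X)\ne a_{\mathfrak p}(X')\qquad\text{and}\qquad\sqrt{N\mathfrak p}\le2m\bigl(\log d_F+f\log(mR)\bigr).$$

*Proof.* Let $r$ be the representation of $\Gamma_F$ on $T_2X\times T_2X'$. Let $M$ be the $\mathbb Z_2$-span of $r(\Gamma_F)$ in $\operatorname{End}(T_2X)\times\operatorname{End}(T_2X')$. It is a ring, free of rank at most $8g^2$ over $\mathbb Z_2$. So the homomorphism $\Gamma_F\to(M/2M)^\times$ cuts out a Galois extension $L/F$ of degree at most $m$, unramified outside $R$.

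By (B), the linear form $t(x,x')=\operatorname{tr}x-\operatorname{tr}x'$ is nonzero on $M$. Choose $\sigma\in\Gamma_F$ for which $t(r(\sigma))$ has least valuation. Then $t(r(\sigma))$ generates the ideal $t(M)$, so $t$ vanishes nowhere on $r(\sigma)+2M$. Hence $a_{\mathfrak p}(X)\ne a_{\mathfrak p}(X')$ for every $\mathfrak p\nmid R$ whose Frobenius class in $\operatorname{Gal}(L/F)$ is that of $\sigma$.

Put $W=m(\log d_F+f\log(mR))$. By (C), $\log d_L\le W$. Let $s$ be the number of primes of $F$ dividing $\ell R$. Then $s\le f(2+\log R)$, and $\log m>5$ gives $m(s+3)\le W$. One of the $s+1$ primes supplied by (D) does not divide $\ell R$. Since $\sqrt{2y\log y}\le0.9y$ for $y\ge1$, and $2m+15\le2.7m$, this prime satisfies
$$\sqrt{N\mathfrak p}\le1.075\,W+0.9\,m(s+3)\le2W.\qquad\blacksquare$$

**Proposition 2.** *Assume GRH, and let $A_i,A_j$ be non-isogenous over $\overline K$. Let $\ell$ be a prime such that*
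$$\operatorname{tr}\rho_{i,\ell}(\sigma)\equiv\pm\operatorname{tr}\rho_{j,\ell}(\sigma)\pmod\ell\qquad\text{for all }\sigma\in\Gamma,$$
*where the sign may depend on $\sigma$. Then $\ell\le B_{ij}$.*

*Proof.* Apply Lemma 1 to $A_i$ and $A_j$ over $F=K(A_i[q],A_j[q])$, with $R=R_{ij}$. It gives a prime $\mathfrak p\nmid\ell R$ of $F$ at which the traces $a=a_{\mathfrak p}(A_i)$ and $a'=a_{\mathfrak p}(A_j)$ differ. Frobenius at $\mathfrak p$ fixes the $q$-torsion of both varieties, so
$$a+a'\equiv4g\not\equiv0\pmod q.$$
Thus $a-a'$ and $a+a'$ are both nonzero. A Frobenius element at $\mathfrak p$ lies in $\Gamma_F\subseteq\Gamma$, so by hypothesis $\ell$ divides one of them. By (A), $\ell\le4g\sqrt{N\mathfrak p}$.

The extension $F/K$ is Galois, unramified outside $R$, and of degree at most $Q=q^{8g^2}$. So $f\le Qk$, and (C) gives $\log d_F\le Q(\log d_K+k\log(QR))$. Since $mQ=D$, we obtain
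$$\ell\le8gm\bigl(\log d_F+f\log(mR)\bigr)\le8gD\bigl(\log d_K+k\log(DR^2)\bigr)=B_{ij}.\qquad\blacksquare$$

## 4. The large primes

In this section we assume the hypotheses of the Theorem and condition (1). Note that $C>5$.

**Proposition 3.** *Let $\ell>C$ and $p$ be primes, and let $(j,p)\ne(i,\ell)$. Then $\rho_{i,\ell}(\ker\rho_{j,p})\supseteq S_\ell$.*

*Proof.* As $\rho_{i,\ell}$ is surjective, $N=\rho_{i,\ell}(\ker\rho_{j,p})$ is a closed normal subgroup of $\mathrm{GSp}_{2g}(\mathbb Z_\ell)$. If its image in $P_\ell$ is nontrivial, then $\mathrm{GSp}_{2g}(\mathbb Z_\ell)/N$ is prosolvable by (E2). The perfect group $S_\ell$ maps trivially to this quotient, and we are done.

Suppose instead that $N$ has trivial image in $P_\ell$. Write $\pi_{i,\ell}\colon\Gamma\to P_\ell$ and $\pi_{j,p}\colon\Gamma\to P_p$ for the projective representations. Then $\pi_{i,\ell}$ kills $\ker\rho_{j,p}$. Since $\ker\pi_{j,p}/\ker\rho_{j,p}$ is prosolvable, $\pi_{i,\ell}(\ker\pi_{j,p})$ is a solvable normal subgroup of $P_\ell$. It is trivial by (E2). Therefore
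$$\pi_{i,\ell}=\theta\circ\pi_{j,p}\qquad\text{for a surjection }\theta\colon\pi_{j,p}(\Gamma)\to P_\ell.$$

Comparing orders gives $p\ge\ell>c(A_j)$, so $\pi_{j,p}(\Gamma)=P_p$. By (E2) for $P_p$, the map $\theta$ is injective. Hence $p=\ell$, and so $j\ne i$. By (E3) there is $h\in\mathrm{GSp}_{2g}(\mathbb F_\ell)$ such that, for all $\sigma\in\Gamma$,
$$\rho_{i,\ell}(\sigma)\equiv\chi(\sigma)\,h\,\rho_{j,\ell}(\sigma)\,h^{-1}\pmod\ell\tag{$*$}$$
with $\chi(\sigma)\in\mathbb F_\ell^\times$. Taking multipliers gives $\chi(\sigma)^2=1$. Proposition 2 now gives $\ell\le B_{ij}\le C$, a contradiction. $\blacksquare$

**Proof of (1) ⇒ (3) and of the last assertion.** Fix $i$ and $\ell>C$. Suppose that $U,V$ are closed normal subgroups of $\Gamma$ whose images under $\rho_{i,\ell}$ contain $S_\ell$. Then the same holds for $U\cap V$, because $U\cap V\supseteq[U,V]$ and $S_\ell$ is perfect. So Proposition 3 extends to finite intersections of kernels, and by compactness
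$$\rho_{i,\ell}\Bigl(\bigcap_{(j,p)\ne(i,\ell)}\ker\rho_{j,p}\Bigr)\supseteq S_\ell.$$
This says that $G$ contains the copy of $S_\ell$ in position $(i,\ell)$, with the identity in every other position. As $G$ is closed,
$$G\supseteq\prod_{\ell>C}S_\ell^n.\tag{$**$}$$
In particular, for $\ell>C$ the group $G_\ell$ contains the kernel $S_\ell^n$ of $\operatorname{mult}\colon\Delta(\mathbb Z_\ell)\to\mathbb Z_\ell^\times$. It also maps onto $\mathbb Z_\ell^\times$, because $\rho_{1,\ell}$ is surjective. So $G_\ell=\Delta(\mathbb Z_\ell)$. $\blacksquare$

## 5. The small primes and the converses

**Proof of (1) ⇒ (2).** Let $H=G\cap\prod_pS_p^n$, and let $H_p$ be its projection to $S_p^n$. The group $G/H=\operatorname{mult}(G)$ is open in $\widehat{\mathbb Z}^\times$, because $A_1$ has open image. So it suffices to show that $H$ is open in $\prod_pS_p^n$.

We first show that $H_p$ is open in $S_p^n$ for every $p$. Let $\mathfrak g$ be the Lie algebra of $G_p$, and put $\mathfrak s=\mathfrak{sp}_{2g}(\mathbb Q_p)$. The projections
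$$\operatorname{pr}_i\colon\mathfrak g\to\mathfrak{gsp}_{2g}(\mathbb Q_p)=\mathbb Q_pI\oplus\mathfrak s$$
are onto, since each $A_i$ has open image. They all have the same trace, since the multipliers agree. So for $j\neq i$ the ideal $\operatorname{pr}_i(\ker\operatorname{pr}_j)$ lies in $\mathfrak s$, and is therefore $0$ or $\mathfrak s$.

Suppose it is $0$. Then $\operatorname{pr}_i=\theta\circ\operatorname{pr}_j$ for a trace-preserving automorphism $\theta$ of $\mathbb Q_pI\oplus\mathfrak s$. Such a $\theta$ fixes the centre pointwise, so by (F) it is conjugation by a matrix. Exponentiating, we find that $\rho_{i,p}$ and $\rho_{j,p}$ have equal traces on an open subgroup of $\Gamma$. By (B), this contradicts (1).

Thus $\operatorname{pr}_i(\ker\operatorname{pr}_j)=\mathfrak s$ for all $j\ne i$. Since $[\mathfrak s,\mathfrak s]=\mathfrak s$, the commutator argument of §4 gives $\operatorname{pr}_i(\bigcap_{j\ne i}\ker\operatorname{pr}_j)=\mathfrak s$. Hence $\mathfrak g\supseteq\mathfrak s^n$. As $G_p/H_p$ is abelian, the Lie algebra of $H_p$ contains $[\mathfrak g,\mathfrak g]=\mathfrak s^n$. So $H_p$ is open in $S_p^n$.

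By $(**)$, we have $H=H'\times\prod_{\ell>C}S_\ell^n$ with $H'$ closed in $\prod_{p\le C}S_p^n$. Let $H''$ be the finite-index subgroup of $H'$ consisting of the elements congruent to the identity modulo every $p\le C$. It is a closed subgroup of a product of pro-$p$ groups for distinct $p$, so it is the product of its projections. The projection at $p$ has finite index in $H_p$, hence is open in $S_p^n$. So $H''$ is open in $\prod_{p\le C}S_p^n$, and $H$ is open. $\blacksquare$

**Proof of (2) ⇒ (1) and (3) ⇒ (1).** Either condition gives $G_\ell=\Delta(\mathbb Z_\ell)$ for some $\ell$. Suppose that $A_i$ and $A_j$, with $i\neq j$, are isogenous over $\overline K$. The isogeny is defined over a finite extension of $K$, so $\operatorname{tr}\gamma_i=\operatorname{tr}\gamma_j$ on an open subgroup of $\Delta(\mathbb Z_\ell)$. But every open subgroup contains an element with $\gamma_j=I$ and $\gamma_i=\operatorname{diag}(aI,a^{-1}I)$ for some $a\ne1$, and these traces differ. $\blacksquare$

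This completes the proof of the Theorem.

## 6. Two complements

**Without GRH.** Use the ordinary Chebotarev theorem in Lemma 1. The proof of Proposition 2 then gives one prime $\mathfrak p$, independent of $\ell$, such that every $\ell$ satisfying the congruence divides the nonzero integer $(a^2-a'^2)N\mathfrak p$. The rest of the proof is unchanged, with $C$ sufficiently large. So (1), (2) and the finiteness of $c(A)$ are equivalent unconditionally, as in [12, Remark 1.3].

**Smaller constants.** Put $m=2^{8g^2}$ and $r_{ij}=\operatorname{rad}(2N_iN_j)$. *The Theorem also holds with $B_{ij}$ replaced by*
$$B'_{ij}=16gm\bigl(\log d_K+k\log(6gkm^2r_{ij})\bigr).$$

*Proof.* We need only show that $(*)$ forces $\ell\le B'_{ij}$. We twist, as Serre does for a single curve in [16, §8]. In $(*)$, the function $\chi$ is a character $\Gamma\to\{\pm1\}$ unramified outside $\ell N_iN_j$. So the quadratic twist $A_j^\chi$ has good reduction outside $\ell N_iN_j$. It is not isogenous to $A_i$, and $a_{\mathfrak p}(A_j^\chi)\equiv a_{\mathfrak p}(A_i)\pmod\ell$ for $\mathfrak p\nmid\ell N_iN_j$. Lemma 1 over $K$ with $R=\ell r_{ij}$, together with (A), gives
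$$\ell\le8gm\bigl(\log d_K+k\log(m\ell r_{ij})\bigr).$$
Now insert $\log\ell\le\ell/x+\log(x/e)$ with $x=16gmk$, and use $16/e<6$. $\blacksquare$

The bound $B'_{ij}$ contains a term $k\log k$ that is absent from $B_{ij}^{\mathrm{MW}}$, which is why the main proof uses base change. For small $k$ it is far smaller than $B_{ij}$.

For example, let the $A_i$ be non-CM elliptic curves over $\mathbb Q$, pairwise non-isogenous over $\overline{\mathbb Q}$. Their adelic images are open [15], and under GRH $c(A_i)\le964\log\operatorname{rad}(2N_i)+5760$ by [11]. Taking $g=k=1$ gives, under GRH,
$$c(A)\le\max_{i\ne j}\bigl\{4096\log\operatorname{rad}(2N_iN_j)+52766\bigr\}.$$
The corresponding bound in [12, Corollary 1.2] is $1377075200\log\operatorname{rad}(6N_iN_j)+26020715799$.
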